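# Two random walks determine the Gelfand widths of $\ell_p$-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Foucart, Pajor, Rauhut and Ullrich on the Gelfand widths of $\ell_p$-balls and weak-$\ell_p$-balls. The lower bound comes from a random walk that tries each column of the matrix once and refuses to leave the image of a ball. It needs no code, packing or entropy estimate. The upper bound comes from a random walk on $\mathbb Z^N$ whose drift is a kernel vector. It needs only a one-sided estimate for a sign matrix at integer points.

## 1. The theorem

Let $B_p^N$ be the unit ball of $\|v\|_p=(\sum_i|v_i|^p)^{1/p}$ in $\mathbb R^N$. Write $v_1^*\ge\dots\ge v_N^*$ for the absolute values of the entries of $v$ in decreasing order. The weak-$\ell_p$-ball is
$$B_{p,\infty}^N=\{v:\ v_j^*\le j^{-1/p}\text{ for all }j\}\supset B_p^N .$$
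The Gelfand width of a set $B\subset\mathbb R^N$ is
$$d^m(B,\ell_q^N)=\inf_{A\in\mathbb R^{m\times N}}\ \sup_{v\in B\cap\ker A}\|v\|_q .$$
Throughout, $1\le m<N$ and
$$L=1+\ln(N/m),\qquad \mu=\min\{1,L/m\},\qquad \alpha=1/p-1/q .$$

**Theorem** (Foucart–Pajor–Rauhut–Ullrich [1, Theorem 1.1]). *Let $0<p\le1$ and $p<q\le2$. There are constants $c_{p,q},C_{p,q}>0$, depending only on $p$ and $q$, such that*
$$c_{p,q}\,\mu^{\alpha}\le d^m(B_p^N,\ell_q^N)\le C_{p,q}\,\mu^{\alpha}.$$
*If $p<1$, the same bounds hold for $d^m(B_{p,\infty}^N,\ell_q^N)$.*

We prove the whole statement in Sections 3 and 4, without using any cited result. Besides elementary probability, we use the $p$-triangle inequality $\|x+y\|_p^p\le\|x\|_p^p+\|y\|_p^p$, and Hölder's inequality in the form
$$\|u\|_a\le k^{1/a-1/b}\|u\|_b\qquad(0<a\le b,\ \ |\operatorname{supp}u|\le k).\tag{1}$$
The vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere.

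## 2. Earlier proofs and what is new

The case $p=1$ is due to Kashin [2] and Garnaev–Gluskin [3]. For $p<1$, upper bounds for $B_p^N$ were given by Donoho [4] and, in sharp form, by Vybíral [5]. The full theorem was proved in [1].

### The lower bound

I know of two earlier methods that cover $p<1$.

- The proof in [1] constructs exponentially many sets with small pairwise intersections. It transfers them to a packing of a quotient space, using the null space property and $\ell_p$-minimization. It then compares volumes and concludes by contradiction. Dirksen and Ullrich [6] generalize this method. A related packing argument for $p=1$ is due to Linial and Novik [7].
- Hinrichs, Kolleck and Vybíral [8] prove Carl's inequality for quasi-Banach spaces. They combine it with the known entropy numbers of $B_p^N$ and with the upper bound of the theorem.

Both methods obtain the logarithm from a large separated family of sparse vectors.

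**The main new point is that no such family is needed.** We run a walk in which each of $N$ steps is accepted with probability at least $(1-2/k)^{m/p}$. Any $k$ accepted steps give the required kernel vector. The logarithm comes from solving
$$N(1-2/k)^{m/p}\ge k .$$
The only geometric fact used is that dilation by $\lambda$ multiplies $r$-dimensional volume by $\lambda^r$.

The walk is the Metropolis rule [9] for a uniform distribution. Stationary walks with steps $0,\pm a_i$ are used in discrepancy theory by Liu, Sah and Sawhney [10] and by Aden-Ali [11]. Smirnov and Vershynin [12] discard steps to keep a signed sum inside a convex body; see also [13, §1.2]. I have not found this device applied to widths.

### The upper bound

The proof in [1] quotes the restricted isometry property of Gaussian matrices and a stable recovery theorem, and then uses a block decomposition. Other routes rely on Gordon's escape theorem, as in [6], or on empirical process inequalities [14]. Two arguments are closer to ours.

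- Makovoz's elementary proof ([15, Chapter 14], adapted to $p<1$ in [5]) establishes two-sided random estimates at the lattice points of a ball. It rounds a kernel vector to the lattice and controls the remainder separately.
- Oliveira [16] and Lecué and Mendelson [17] use Maurey's sampling method [18] to extend a lower estimate from sparse vectors to other vectors. They first need that estimate on all sparse vectors, which [17] obtains from VC theory.

We combine Makovoz's test set with Maurey's sampling, and each removes a step from the other argument. The samples are integer vectors, so no estimate over a continuum is needed. A variance identity replaces both the upper random estimate and the treatment of the remainder. The final passage to general $p$ and $q$ is the standard split into large and small entries; compare [19].

## 3. The lower bound

**Proposition 1.** *Let $0<p\le1$ and $k=\lceil 2+4m/(pL)\rceil$. For every $A\in\mathbb R^{m\times N}$ there are $v\in\ker A$ and a set $S$ with $|S|\le k$ such that*
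$$\|v_S\|_p^p>\|v_{S^c}\|_p^p .$$

*Proof.* Let $r=\operatorname{rank}A\le m$. If $r<k$, a linear dependence among $r+1$ columns gives a nonzero kernel vector with at most $k$ nonzero entries, and we are done. So assume $k\le r\le m$. By the choice of $k$, this forces $L>4$.

Let $a_1,\dots,a_N$ be the columns of $A$, and put
$$K=\{Az:\ \|z\|_p^p<k/2\}.$$
This is a nonempty bounded open subset of the $r$-dimensional range of $A$. Choose $Y_0$ uniformly in $K$, and independently choose independent uniform signs $\varepsilon_1,\dots,\varepsilon_N$. For $i=1,\dots,N$ set
$$Y_i=\begin{cases}Y_{i-1}+\varepsilon_ia_i&\text{if this point lies in }K\text{ (step $i$ is accepted)},\\ Y_{i-1}&\text{otherwise.}\end{cases}$$

*Every $Y_i$ is uniform in $K$.* Suppose that $Y_{i-1}$ has constant density $\rho$ on $K$. The walk reaches $y\in K$ either by moving there or by staying there. So the density of $Y_i$ at $y$ is
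$$\frac\rho2\sum_{\varepsilon=\pm1}\Big(\mathbf 1_K(y-\varepsilon a_i)+1-\mathbf 1_K(y+\varepsilon a_i)\Big)=\rho .$$

*Many steps are accepted.* Let $\lambda=(1-2/k)^{1/p}$, so that
$$\lambda K=\{Az:\ \|z\|_p^p<k/2-1\}\subset K.$$
The $p$-triangle inequality gives $\lambda K\pm a_i\subset K$. Hence step $i$ is accepted with probability at least
$$\mathbb P(Y_{i-1}\in\lambda K)=\lambda^r\ge\Big(1+\frac2{k-2}\Big)^{-m/p}\ge\exp\Big(-\frac{2m}{p(k-2)}\Big).\tag{2}$$
By the choice of $k$, this is at least $e^{-L/2}\ge e^{1-L}=m/N$. The expected number of accepted steps is therefore at least $m\ge k$.

*The kernel vector.* Fix an outcome with at least $k$ accepted steps, and stop at the $k$th. The displacement of the walk is $Ax$, where $x\in\{0,\pm1\}^N$ has a support $S$ of size exactly $k$. Both endpoints of the walk lie in $K$, so $Ax=Az$ for some $z$ with $\|z\|_p^p<k$. Then $v=x-z$ lies in $\ker A$, and
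$$\|v_S\|_p^p\ \ge\ k-\|z_S\|_p^p\ >\ \|z_{S^c}\|_p^p\ =\ \|v_{S^c}\|_p^p .\qquad\blacksquare$$

**Proof of the lower bounds in the theorem.** The vector in Proposition 1 is nonzero, and by (1),
$$\|v\|_p\le2^{1/p}\|v_S\|_p\le2^{1/p}k^{\alpha}\|v\|_q .$$
Also $k\le3+4m/(pL)\le7/(p\mu)$. Since $A$ was arbitrary,
$$d^m(B_{p,\infty}^N,\ell_q^N)\ge d^m(B_p^N,\ell_q^N)\ge2^{-1/p}(p/7)^{\alpha}\mu^{\alpha}.\qquad\blacksquare$$

## 4. The upper bound

**Proposition 2.** *There is a matrix $A\in\{\pm1\}^{m\times N}$ such that*
$$\|v\|_2\le30\sqrt{L/m}\,\|v\|_1\qquad\text{for all }v\in\ker A.$$

*Proof.* Put $s=\lfloor m/(100L)\rfloor$. We first find a sign matrix with
$$\|Ax\|_2^2\ge\frac m8\|x\|_2^2\qquad\text{for all }x\in\mathbb Z^N\text{ with }\|x\|_1\le s.\tag{3}$$

*The matrix.* Let the entries of $A$ be independent uniform signs. If $\xi$ is the inner product of a row with a fixed Euclidean unit vector $u$, then $\mathbb E\xi^2=1$ and $\mathbb E\xi^4=3-2\sum_i u_i^4\le3$. Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$,
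$$\mathbb E\,e^{-\xi^2/3}\le1-\tfrac13+\tfrac16\le e^{-1/6}.$$
Let $\theta=m/(36N)$, and note that $\frac{1+\theta}{1-\theta}\le1+3\theta\le e^{3\theta}$. Using independence of the rows and summing geometric series, we get
$$\mathbb E\sum_{x\in\mathbb Z^N\setminus\{0\}}\theta^{\|x\|_1}\exp\Big(-\frac{\|Ax\|_2^2}{3\|x\|_2^2}\Big)\le\Big(\frac{1+\theta}{1-\theta}\Big)^Ne^{-m/6}\le e^{-m/12}.$$
Fix $A$ for which the sum, and hence each of its terms, is at most $e^{-m/12}$. We have $\ln(1/\theta)\le4L$. So for integer $x$ with $0<\|x\|_1\le s$,
$$\frac{\|Ax\|_2^2}{3\|x\|_2^2}\ge\frac m{12}-4Ls\ge\frac m{24}.$$
This proves (3).

*The walk.* Let $v\in\ker A$ with $\|v\|_1=1$. Let $Z_1,\dots,Z_s$ be independent, each equal to $\operatorname{sgn}(v_i)e_i$ with probability $|v_i|$, where $e_1,\dots,e_N$ is the standard basis. Then $X=Z_1+\dots+Z_s$ is an integer vector with $\|X\|_1\le s$ and $\mathbb EX=sv$.

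The vectors $AZ_j$ are independent, have mean $Av=0$, and have squared length exactly $m$. By (3) and Jensen's inequality,
$$sm=\mathbb E\|AX\|_2^2\ \ge\ \frac m8\,\mathbb E\|X\|_2^2\ \ge\ \frac m8\,s^2\|v\|_2^2 .$$
Thus $s\|v\|_2^2\le8$, which is also true when $s=0$. Adding $\|v\|_2^2\le1$ gives
$$\|v\|_2^2\le\frac9{s+1}\le\frac{900L}m.\qquad\blacksquare$$

**Proof of the upper bounds in the theorem.** Let $B=B_{p,\infty}^N$ if $p<1$, and $B=B_1^N$ if $p=1$. Take $A$ from Proposition 2. Since $B_p^N\subset B$, it suffices to show that $\|v\|_q\lesssim\mu^\alpha$ for all $v\in B\cap\ker A$. Here $\lesssim$ hides a factor depending only on $p$ and $q$.

Put $n=\lfloor m/(3600L)\rfloor$. Write $v=h+t$, where $h$ keeps $n$ entries of $v$ of largest absolute value and $t$ keeps the rest. For $b>p$, comparison with an integral gives
$$\|t\|_b^b\le\sum_{j>n}j^{-b/p}\le\frac b{b-p}\,(n+1)^{1-b/p}.$$
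Therefore
$$\|t\|_q\lesssim(n+1)^{-\alpha},\qquad\|t\|_1\lesssim(n+1)^{1-1/p}.\tag{4}$$
When $p=1$, the second estimate follows instead from $\|t\|_1\le\|v\|_1\le1$.

If $n=0$, then $h=0$. If $n\ge1$, Proposition 2 and (1) give
$$2\sqrt n\,\|h\|_2\le2\sqrt n\,\|v\|_2\le\|v\|_1\le\sqrt n\,\|h\|_2+\|t\|_1 ,$$
so $\|h\|_2\le n^{-1/2}\|t\|_1$. Since $q\le2$, (1) and (4) yield
$$\|h\|_q\le n^{1/q-1/2}\|h\|_2\le n^{1/q-1}\|t\|_1\lesssim(n+1)^{-\alpha}.$$
In both cases,
$$\|v\|_q=\big(\|h\|_q^q+\|t\|_q^q\big)^{1/q}\lesssim(n+1)^{-\alpha}\le(3600\,\mu)^{\alpha}.\qquad\blacksquare$$

This completes the proof of the theorem.

## 5. Two by-products

**The range $q>2$.** Section 3 never uses $q\le2$. The lower bound therefore holds for all $p<q\le\infty$, as in [1, Proposition 2.1].

**The number of measurements for $\ell_p$-minimization.** Let $3\le k\le N$. Suppose that every $x\in\{0,\pm1\}^N$ with $k$ nonzero entries minimizes $\|z\|_p$ subject to $Az=Ax$. Then the walk of Section 3, run with this $k$, can never accept $k$ steps. Estimate (2) holds for every $k\ge3$, so $N\exp(-2m/(p(k-2)))<k$. That is,
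$$m>\frac p2\,(k-2)\ln\frac Nk .$$
For comparison, [1, Lemma 2.4] gives $m\ge\frac{p}{2\ln9}\,k\ln\frac N{2k}$ for even $k$, assuming that all $k$-sparse vectors are minimizers. For large $k$, the walk improves the leading constant by the factor $\ln 9$.
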